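\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\perf}{\mathrm{perf}}

\begin{document}
\title[Small Cohen-Macaulay algebras over abelian extensions]{On small Cohen-Macaulay algebras over abelian extensions of regular local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Roberts, the integral closure $R$ of a regular local ring $S$ in an abelian extension is Cohen-Macaulay when the degree is invertible in $S$. In the modular case this fails. Katz and Sridhar showed that $R$ still admits a small Cohen-Macaulay algebra if $S$ is unramified of mixed characteristic $p$, the $p$-torsion of the Galois group is killed by $p$, and a tameness condition holds over $p$. We remove both conditions on the extension: every finite abelian extension of an unramified regular local ring admits a small Cohen-Macaulay algebra. We prove the same for all regular local rings of prime characteristic, and for ramified regular local rings with enough $p$-power roots of unity.
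\end{abstract}
\maketitle

\section{Introduction}

A normal domain $R$ that is module-finite over a regular local ring $S$ is Cohen-Macaulay exactly when it is free over $S$. When it is not free, one may ask whether it embeds in a module-finite free $S$-algebra, that is, whether it admits a small Cohen-Macaulay algebra. In general it does not. In equal characteristic zero the trace map rules this out, and there are counterexamples in prime characteristic \cite{Bh} and in mixed characteristic \cite{ST}. Even small Cohen-Macaulay modules have recently been reported not to exist in general \cite{OAI}. One therefore looks for conditions on the extension of quotient fields that force a positive answer.

Roberts \cite{Ro} proved that $R$ is Cohen-Macaulay if this extension is abelian of degree prime to the residue characteristic. The condition on the degree is needed, both in mixed characteristic \cite{Ko} and in prime characteristic \cite{MSS}. Small Cohen-Macaulay modules and algebras over particular modular radical extensions were constructed in \cite{Ka,Sr1,Sr2,KS1}. The strongest result we know for abelian extensions is that of Katz and Sridhar \cite[Theorem 5.1]{KS2}. They take $S$ unramified of mixed characteristic $p$ and produce a small Cohen-Macaulay algebra under two hypotheses. The first is that $p$ kills the $p$-torsion of the Galois group. The second is that the extension is \emph{of tamely $p$-ramified type}. Roughly, this asks that after a suitable regular base change, the extension and the radical extensions defined by its branch divisors be tame in codimension one over $p$. We show that neither hypothesis is necessary.

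\begin{thm}[Theorems \ref{thm:charp} and \ref{thm:mixed}]\label{thm:main}
Let $S$ be a regular local ring with quotient field $L$, let $K/L$ be a finite abelian extension, and let $R$ be the integral closure of $S$ in $K$. Assume one of the following:
\begin{enumerate}
\item[(a)] $S$ contains a field;
\item[(b)] $S$ is unramified of mixed characteristic;
\item[(c)] $S$ has mixed characteristic $p$, and some module-finite regular local extension of $S$ contains a primitive $p^k$-th root of unity, where $p^k$ is the exponent of the Sylow $p$-subgroup of $\mathrm{Gal}(K/L)$.
\end{enumerate}
Then $R$ embeds, as an $S$-algebra, in a module-finite free $S$-algebra. In particular, $R$ admits a small Cohen-Macaulay algebra.
\end{thm}

In equal characteristic zero this is Roberts's theorem. The ring $S$ need not be complete or excellent, and its residue field is arbitrary. The proof also shows that \emph{every} radical extension $L(\sqrt[n_1]{a_1},\dots,\sqrt[n_r]{a_r})$, with $a_i\in L$, has the same property when $S$ is unramified of mixed characteristic (Corollary \ref{cor:radical}). One case of the question for arbitrary regular local rings is left open: ramified $S$ for which (c) fails.

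The argument has three steps. In characteristic $p$, we solve Artin-Schreier-Witt equations in a finite free algebra while controlling the poles of the solution. This uses unit Frobenius modules \cite{Ly,EK} and is related to the equational lemma of Hochster and Huneke, see \cite{HL}. Next, tilting turns this into a finite free algebra in mixed characteristic that contains $p$-adically approximate roots of the Kummer generators, chosen compatibly with normalization along $p$. Using Scholze's approximation lemma to adjoin roots flatly is an idea of Andr\'e \cite{An}, see also \cite{CS}. Finally, we make the roots exact by means of a basis of integer-valued polynomials, as in \cite{Bg}. For $p$-th roots, this last step is essentially the computation in \cite[Lemma 4.3]{KS2}.

Section 2 collects definitions and the results we quote. Section 3 treats prime characteristic, and Section 4 constructs the approximate roots. Section 5 completes the proof in mixed characteristic. Section 6 discusses the hypotheses and the remaining case.

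\section{Preliminaries}

\begin{conv}
\begin{enumerate}
\item Rings are commutative, $p$ is a prime integer, and $\Phi_n$ is the $n$-th cyclotomic polynomial.
\item An algebra is \emph{finite free} if it is free of finite positive rank as a module. A \emph{small Cohen-Macaulay algebra} over $R$ is a Cohen-Macaulay module-finite extension ring of $R$.
\item For a finite group $G$, a \emph{$G$-Galois algebra} is the coordinate ring of a $G$-torsor. It need not be connected.
\item The perfection of an $\Fp$-algebra $B$ is $B_\perf$. Galois algebras over $B$ and over $B_\perf$ correspond under base change. The Frobenius of the Witt ring $W_k(B)$ is $F$.
\end{enumerate}
\end{conv}

\begin{rem}\label{rem:inj}
Let $R$ be a domain, module-finite over a regular local subring $S$. An $S$-algebra map from $R$ to a finite free $S$-algebra $T$ is injective, because its kernel meets $S$ in zero. Thus $T$ is a small Cohen-Macaulay algebra over $R$, and it suffices to construct such a map.
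\end{rem}

\begin{dfn}
An $A$-algebra is \emph{standard} if it has the form
\[A[y_1,\dots,y_s]/(\Psi_1,\dots,\Psi_s),\]
where, for some monomial order, each $\Psi_j$ has leading term $y_j^{d_j}$ with $d_j\geq1$.
\end{dfn}

The $\Psi_j$ form a monic Gr\"obner basis, so a standard algebra is finite free. Using block orders, one sees that towers and tensor products of standard algebras are standard. A standard algebra over a direct factor of $A$ extends to a standard $A$-algebra: use the equations $y_j^{d_j}=0$ on the complementary factor.

The next lemma is the reduction used in \cite[Theorem 3.3]{KS2}.

\begin{lem}\label{lem:kummer}
Let $A$ be a regular semi-local domain with quotient field $L$, containing a primitive $n$-th root of unity. Let $K$ be a Galois $L$-algebra whose group is abelian and killed by $n$, and let $R$ be the integral closure of $A$ in $K$. Then there are $f_1,\dots,f_r\in A$, each a unit or a prime element, and an $A$-algebra map
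\[R\longrightarrow A[1/n][Z_1,\dots,Z_r]/(Z_i^n-f_i)_i.\]
\end{lem}

\begin{proof}
Projecting to a factor, we may assume that $K$ is a field. It is then generated by $n$-th roots of elements of the factorial ring $A$. Factor these elements, and let the $f_i$ be the units and the pairwise non-associate primes that occur.

The displayed algebra is free over $A[1/n]$. At a height one prime $Q$ of $A[1/n]$, it is \'etale either over $A_Q$ or over a discrete valuation ring $A_Q[\sqrt[n]{f_i}]$. Hence it is normal. Its total quotient ring is a product of fields, each containing a copy of $K$. The resulting image of $R$ is integral over $A$, so it lies in the displayed algebra.
\end{proof}

\begin{thm}[Popescu \cite{Po1,Po2}]\label{thm:popescu}
A regular local ring of characteristic $p$ is a filtered colimit of local rings of smooth $\Fp$-algebras. A regular local ring of mixed characteristic is a filtered colimit of regular local rings essentially of finite type over $\Z$.
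\end{thm}

After localizing, we may take all the maps in these colimits to be local.

We also use Artin-Schreier-Witt theory. Let $G$ be a finite abelian group killed by $p^k$, and $C$ a perfect $\Fp$-algebra. Then $G$-Galois $C$-algebras are classified by the cokernel of $F-1$ on $G\otimes W_k(C)$. For a perfect $C$-algebra $C'$, the $C'$-points of the algebra attached to $a$ are the solutions $v\in G\otimes W_k(C')$ of $Fv-v=a$. This is compatible with passage to quotients of $G$.

Finally we recall the facts on perfectoid rings that we need. They are due to Scholze \cite[Theorems 6.3 and 7.12, Corollary 6.7]{Sc1}. For Tate rings not defined over a perfectoid field, see \cite[\S3.6]{KL}, \cite[\S\S3 and 6]{Sc2} and \cite[Lemma 2.3.1]{CS}. Let $(\mathcal A,\mathcal A^+)$ be a perfectoid Tate pair over $\mathbb{Q}_p$, with adic spectrum $X$ and tilt $X^\flat$. Let $\varpi\in\mathcal A^\flat$ be such that $(\varpi^\sharp)^p/p$ is a unit of $\mathcal A^+$.
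\begin{enumerate}
\item[(P1)] There is a homeomorphism $x\mapsto x^\flat$ from $X$ to $X^\flat$, with $|g(x^\flat)|=|g^\sharp(x)|$. It identifies rational subsets. For $U$ rational, $\cO(U)$ is perfectoid with tilt $\cO(U^\flat)$.
\item[(P2)] Tilting is an equivalence between finite \'etale algebras over $\mathcal A$ and over $\mathcal A^\flat$, compatible with perfectoid base change.
\item[(P3)] $H^1(X,\cO^+)$ is almost zero. In particular, it is killed by $p$.
\item[(P4)] For $f\in\mathcal A^+$ and $m\geq0$ there is $g\in\mathcal A^\flat$ with $|f-g^\sharp|\leq|\varpi^\sharp|\max(|f|,|p|^m)$ everywhere on $X$.
\end{enumerate}
There is also an integral form of untilting, see \cite[\S3]{BMS} and \cite[\S2.1]{CS}. Let $P$ be a perfect $\Fp$-algebra and let $\xi=[t]+pw\in W(P)$, with $w$ a unit. Let $B$ be a perfect $P$-algebra in which $t$ is a nonzerodivisor, and $\widehat B$ its $t$-adic completion. Put $B^\sharp=W(\widehat B)/(\xi)$.
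\begin{enumerate}
\item[(P5)] $B^\sharp$ is $p$-torsion free and $p$-adically complete, and $B^\sharp/p^N=W_N(B)/(\xi)$. The ring $B^\sharp[1/p]$ is a perfectoid Tate ring with tilt $\widehat B[1/t]$, and $B^\sharp$ contains $p$ times every power-bounded element. If $\widehat B$ is the ring of integers of a finite product of perfectoid fields, then so is $B^\sharp$.
\end{enumerate}
We write $X_B$ for the adic spectrum of $B^\sharp[1/p]$ with respect to the integral closure of $B^\sharp$. Note that $B^\sharp/p=B/t$, and that $t^\sharp$ is a unit multiple of $p$.

\section{Abelian extensions in prime characteristic}

In this section $A$ is a semi-local localization of an \'etale $\Fp[x_1,\dots,x_d]$-algebra, and $L$ is its total quotient ring. Thus $A$ is a finite product of regular factorial domains, and $A^{1/p^e}=A[x_1^{1/p^e},\dots,x_d^{1/p^e}]$ is a standard $A$-algebra. If $T=A[y]/(\Psi_j)_j$ is standard, then
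\begin{equation}\label{eq:perf}
T_\perf=\varinjlim_e\; A^{1/p^e}[y^{1/p^e}]/(\Psi_j^{1/p^e})_j
\end{equation}
is a filtered colimit of standard $A$-algebras. In particular it is flat over $A$. We will show:

\begin{prop}\label{prop:charp}
Let $G$ be a finite abelian group, $K$ a $G$-Galois $L$-algebra, and $R$ the integral closure of $A$ in $K$. Then there are a standard $A$-algebra $T$ and an $A$-algebra map $R\to T_\perf$.
\end{prop}

In the next two lemmas $A$ is a domain. For a height one prime $\q$ of $A$, let $I_\q\subseteq G$ be the inertia group. Then $R_\q^{I_\q}$ is $G/I_\q$-Galois over $A_\q$. Above each of its maximal ideals lies a single maximal ideal of $R_\q$, and the residue field extension is purely inseparable.

\begin{lem}\label{lem:inertia}
Let $B$ be a flat perfect $A$-algebra and $\sigma\colon K\to B\otimes_AL$ an $L$-algebra map. If $\sigma(R_\q^{I_\q})\subseteq B_\q$ for every height one prime $\q$, then $\sigma(R)\subseteq B$.
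\end{lem}

\begin{proof}
Since $B$ is flat and $A$ is normal, $B=\bigcap_\q B_\q$. So fix $\q$. As $B_\q$ and $B\otimes L$ are perfect, an element of $B\otimes L$ lies in $B_\q$ as soon as one of its $p^e$-th powers does.

Since $R_\q$ is module-finite over $A_\q$, there is $c$ with $\sigma(\q^cR_\q)\subseteq B_\q$. If $r$ is in the Jacobson radical of $R_\q$, then $r^{p^e}\in\q^cR_\q$ for large $e$, so $\sigma(r)\in B_\q$. If $r\in R_\q$ is arbitrary, then some $r^{p^e}$ is the sum of an element of $R_\q^{I_\q}$ and an element of the radical. Hence $\sigma(r)\in B_\q$.
\end{proof}

\begin{lem}\label{lem:pgroup}
Proposition \ref{prop:charp} holds when $A$ is a domain and $G$ is a $p$-group.
\end{lem}

\begin{proof}
Let $p^k$ kill $G$. Lift $A$ to a localization $\tilde A$ of an \'etale $(\Z/p^k)[x]$-algebra, and let $\varphi$ be the lift of Frobenius with $\varphi(x_i)=x_i^p$. It is flat, because it is flat modulo $p$. The ring $\varinjlim_\varphi\tilde A$ is flat over $\Z/p^k$ and reduces to $A_\perf$. It therefore equals $W_k(A_\perf)$, with $\varphi$ inducing $F$. The same holds for the localizations $\tilde A_\q$ and $\tilde L=\tilde A_{(p)}$.

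Call an $\tilde A$-module $M$ with a $\varphi$-linear endomorphism \emph{unit} if the induced map $\varphi^*M=\tilde A\otimes_{\varphi,\tilde A}M\to M$ is bijective. Consider the natural map of unit modules
\[\psi\colon G\otimes\tilde L\longrightarrow M''=\bigoplus_\q\,(G/I_\q)\otimes(\tilde L/\tilde A_\q),\]
and let $M=\ker\psi$.

\smallskip
\emph{Step 1: the class of $K$ is represented by an element of $M$.}
Represent it by $a\in G\otimes W_k(L_\perf)$. Since $R_\q^{I_\q}$ is Galois over $A_\q$, there is $u_\q\in(G/I_\q)\otimes W_k(L_\perf)$ such that the image of $a$ is congruent to $(F-1)u_\q$ modulo $(G/I_\q)\otimes W_k((A_\q)_\perf)$. For all but finitely many $\q$ we can take $u_\q=0$. Applying a power of $F$ does not change the class of $a$. We may therefore assume that
\[a\in G\otimes\tilde L,\qquad \psi(a)=(\varphi-1)u\quad\text{for some }u\in M''.\]

The image $\bar u$ of $u$ in the unit module $\operatorname{coker}\psi$ is fixed by $\varphi$. Let $J\subseteq\tilde A$ be its annihilator. By flatness, the annihilator of $1\otimes\bar u\in\varphi^*\operatorname{coker}\psi$ is $\varphi(J)\tilde A$. Hence $J=\varphi(J)\tilde A$, and so $JA=(JA)^{[p]}\subseteq(JA)^2$. Also $JA\neq0$, since every element of $M''$ is killed by an element outside $p\tilde A$. A nonzero idempotent ideal of a Noetherian domain is the unit ideal, so $\bar u=0$. Write $u=\psi(\tilde u)$ and replace $a$ by $a-(\varphi-1)\tilde u$. Now $a\in M$.

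\smallskip
\emph{Step 2: solving $Fv-v=a$.}
Choose $b\in\tilde A\setminus p\tilde A$ with $a\in G\otimes b^{-1}\tilde A$. Replacing $b$ by $b^{p^k}$, we have $\varphi(b)=b^p$. Let $m_1,\dots,m_s$ generate the $\tilde A$-module $M_0=M\cap(G\otimes b^{-1}\tilde A)$. The flat functor $\varphi^*$ commutes with kernels, so the $\varphi(m_j)$ generate $M\cap(G\otimes b^{-p}\tilde A)$. This module contains $M_0$. We can thus write
\[m_i=\sum_jc_{ij}\varphi(m_j),\qquad a=\sum_ja_j\varphi(m_j),\qquad c_{ij},a_j\in\tilde A.\]

View the $c_{ij}$ and $a_j$ as Witt vectors. Their components lie in some $A^{1/p^e}$. Let $\tau_j=(\tau_{j,0},\dots,\tau_{j,k-1})$ be Witt vectors of indeterminates, and let $T$ be the quotient of $A^{1/p^e}[\tau_{j,l}]$ defined by the components of the equations
\[F\tau_j=\sum_ic_{ij}\tau_i+a_j,\qquad 1\leq j\leq s.\]
Give $\tau_{j,l}$ weight $p^l$. The $l$-th component of the left side is $\tau_{j,l}^p$, and that of the right side has weighted degree at most $p^l$. So $T$ is standard.

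Put $B=T_\perf$ and $v=\sum_i\tau_im_i\in G\otimes W_k(B\otimes L)$. Then
\[Fv-v=\sum_j\Big(F\tau_j-\sum_ic_{ij}\tau_i\Big)\varphi(m_j)=a,\]
so $v$ defines a map $\sigma\colon K\to B\otimes L$.

Fix $\q$. Since $a\in M$, its image in $(G/I_\q)\otimes\tilde L$ lies in $(G/I_\q)\otimes\tilde A_\q$. It defines a Galois $A_\q$-algebra with generic fibre $K^{I_\q}$, which by normality is $R_\q^{I_\q}$. Since $m_i\in M$, the image of $v$ modulo $I_\q$ lies in $(G/I_\q)\otimes W_k(B_\q)$, so it is a $B_\q$-point of this algebra. Thus $\sigma(R_\q^{I_\q})\subseteq B_\q$, and Lemma \ref{lem:inertia} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:charp}]
Write $G=G_1\times G_2$, with $G_1$ a $p$-group and $n'=|G_2|$ prime to $p$. Base change to the standard \'etale algebra $A[X]/(\Phi_{n'})$ and treat its factors one at a time. In this way we may assume that $A$ is a domain containing a primitive $n'$-th root of unity.

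Write $K=K_1\otimes_LK_2$ accordingly, with integral closures $R_1$ and $R_2$. Lemmas \ref{lem:pgroup} and \ref{lem:kummer} give standard algebras $T_i$ and maps $R_i\to(T_i)_\perf$. Put $B=(T_1\otimes_AT_2)_\perf$, and let $\sigma\colon K\to B\otimes L$ be the induced map.

Each inertia group splits as $I_\q=I_1\times I_2$, and both algebras $K_i^{I_i}$ are unramified at $\q$. So $(R_1)_\q^{I_1}\otimes_{A_\q}(R_2)_\q^{I_2}$ is \'etale over $A_\q$, and hence equals $R_\q^{I_\q}$. It maps into $B_\q$, and Lemma \ref{lem:inertia} finishes the proof.
\end{proof}

\begin{thm}\label{thm:charp}
Theorem \ref{thm:main} holds when $S$ contains a field.
\end{thm}

\begin{proof}
In characteristic zero, $R$ itself is free by \cite{Ro}. Assume characteristic $p$, and choose $0\neq b\in S$ such that $R[1/b]$ is $G$-Galois over $S[1/b]$, where $G=\mathrm{Gal}(K/L)$.

By Theorem \ref{thm:popescu}, these data descend. There are a local ring $A$ of a smooth $\Fp$-algebra, a map $A\to S$, and a module-finite $A$-algebra $R_0$, generically $G$-Galois, with $R=R_0\otimes_AS$. The ring $A$ has \'etale coordinates, and $R_0$ maps to the integral closure of $A$ in its generic fibre. Proposition \ref{prop:charp} therefore gives a map $R_0\to T_\perf$ with $T$ standard. As $R_0$ is finitely presented, this map factors through a term of \eqref{eq:perf}. Base change to $S$ and use Remark \ref{rem:inj}.
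\end{proof}

\section{Approximate roots in mixed characteristic}\label{sec:approx}

Throughout this section $n=p^kn'$ with $p\nmid n'$, and $(S_0,\m)$ is a regular local ring of mixed characteristic $p$. We assume that $p\in\m^2$ and that $S_0$ contains a primitive $p^k$-th root of unity. We set
\[S=S_0[X]/(\Phi_{n'}).\]
This ring is finite \'etale over $S_0$. It is a finite product of regular semi-local domains and contains a root of $\Phi_n$. The goal of the section is the following.

\begin{prop}\label{prop:approx}
Let $f_1,\dots,f_r\in S$ be nonzerodivisors and $D=S[Z_1,\dots,Z_r]/(Z_i^n-f_i)_i$. Let $c\geq1$, and let $\rho_1,\dots,\rho_s\in S[Z]$ be such that each $\rho_l/p^c\in D[1/p]$ is integral over $S$. Then for every $N\geq c$ there are a finite free $S$-algebra $T$ and $h_1,\dots,h_r\in T$ with
\[h_i^n-f_i\in p^NT,\qquad \rho_l(h_1,\dots,h_r)\in p^cT\qquad\text{for all }i,l.\]
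\end{prop}

The hypotheses involve finitely many elements and equations; the $f_i$ are nonzerodivisors exactly when their norms to $S_0$ are nonzero. The conclusion is stable under base change. By Theorem \ref{thm:popescu} we may therefore assume, for the rest of the section, that $S_0$ is essentially of finite type over $\Z$.

Write $S_0=Q/I$, with $(Q,\m_Q)$ a localization of a polynomial ring over $\Z_{(p)}$. The ideal $I$ is generated by part of a regular system of parameters. Since $p\in\m^2$, we can choose such generators so that the first one, $\xi$, lies in $p+\m_Q^2$. Let $\tilde S_0$ be the quotient of $Q$ by the others. Then $\tilde S_0$ is an unramified regular local ring, essentially of finite type over $\Z_{(p)}$. Hence it is a localization of an \'etale $\Z_{(p)}[x_1,\dots,x_d]$-algebra. Put
\[\tilde S=\tilde S_0[X]/(\Phi_{n'}),\qquad A=\tilde S/p,\qquad P=A_\perf,\qquad t=\xi\bmod p.\]
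Then $S=\tilde S/\xi$ and $S/p=A/t$. The ring $A$ is as in Section 3, and $t$ is a nonzerodivisor in its Jacobson radical.

Let $\tilde S_e=\tilde S[x_1^{1/p^e},\dots,x_d^{1/p^e}]$, which is finite free over $\tilde S$ and reduces to $A^{1/p^e}$ modulo $p$. The union of the $\tilde S_e$ is $p$-torsion free and reduces to $P$, so its $p$-adic completion is $W(P)$.

Let $\delta(a)=(Fa-a^p)/p$ on $W(P)$, and let $J$ be the Jacobson radical of $W(P)$. The sum and product rules for $\delta$ show that $\delta(J^2)\subseteq J$, and hence that $\delta(\xi)\equiv\delta(p)\equiv1\pmod J$. This says that $\xi=[t]+pw$ with $w$ a unit. So (P5) applies, and each ring $B^\sharp$ is an $S$-algebra.

\begin{lem}\label{lem:colim}
Let $B$ be the perfection of a standard $A$-algebra and let $N\geq1$. Then $B^\sharp/p^N$ is a filtered colimit of $S$-algebras $T_e/p^N$, where each $T_e$ is finite free over $S$.
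\end{lem}

\begin{proof}
Let the standard algebra be $A[y]/(\Psi_j)_j$, and put $Q_e=\tilde S_e[y^{1/p^e}]$. As above, $\varinjlim Q_e/p^N=W_N(A[y]_\perf)$.

Lift $\Psi_j^{1/p^e}\in Q_e/p$ to $\Psi_{j,e}\in Q_e$, using the same monomials and leading coefficient $1$. Then $\tilde T_e=Q_e/(\Psi_{j,e}^{p^N})_j$ is standard over $\tilde S_e$, hence finite free over $\tilde S$. Since $\Psi_{j,e}\equiv\Psi_{j,e+1}^p\pmod p$, we have
\[\Psi_{j,e}^{p^N}\equiv(\Psi_{j,e+1}^{p^N})^p\pmod{p^N}.\]
Thus the rings $\tilde T_e/p^N$ form a direct system.

The image of $\Psi_{j,e}^{p^N}$ in $W_N(A[y]_\perf)$ is the Teichm\"uller lift of $\Psi_j^{p^{N-e}}$. These lifts generate the kernel of $W_N(A[y]_\perf)\to W_N(B)$. Indeed, the kernel is generated by the elements $[b]$ with $b=\sum_jc_j\Psi_j^{1/p^u}$ for some $u$, and
\[[b]=\Big(\sum_j[c_j^{1/p^N}][\Psi_j^{1/p^{u+N}}]\Big)^{p^N}\quad\text{in }W_N(A[y]_\perf).\]
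So $\varinjlim\tilde T_e/p^N=W_N(B)$. Take $T_e=\tilde T_e/\xi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:approx}]
The minimal primes $\p$ of $pS$ correspond to the minimal primes $\q$ of $tA$. Choose $M\geq N+2$ so large that $m=nM$ satisfies $p^m\in f_iS_\p$ for all $i$ and $\p$. Let
\[U_i=\{|p|^m\leq|f_i|\}\subseteq X_P.\]
For each $\q$, the ring $(P_\q)^\sharp$ is the ring of integers of a perfectoid field $\mathcal K_\q$. It is an $S_\p$-algebra, so it defines a point that lies in every $U_i$.

\smallskip
\emph{Step 1: algebraic models for the tilted Kummer covers.}
Apply (P4) with $\varpi=t^{1/p}$. Since $P[1/t]$ is dense in $\widehat P[1/t]$, we obtain $g_i\in P[1/t]$ with
\[|f_i-g_i^\sharp|\leq|\varpi^\sharp|\max(|f_i|,|p|^m).\]
Consequently $U_i^\flat=\{|t|^m\leq|g_i|\}$, and $f_i/g_i^\sharp-1$ is topologically nilpotent in $\cO(U_i)$. The ring $P_i=P[1/t][1/g_i]$ has dense image in $\cO(U_i^\flat)$. Also $g_i$ is a nonzerodivisor: it is nonzero at the points defined by the $\q$, and every factor of $P$ has such a point.

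We claim that the tilt of $Y_i=\cO(U_i)[Z]/(Z^n-f_i)$ is the base change of a $\Z/n$-Galois $P_i$-algebra $E_i$. The algebra $Y_i$ is the tensor product of the Galois algebras defined by $Z^{n'}=f_i$ and by $Z^{p^k}=f_i$. We treat them separately.

The element $f_i/g_i^\sharp$ is an $n'$-th power, so the first algebra is also defined by $Z^{n'}=g_i^\sharp$. Since $\sharp$ is multiplicative, its tilt is defined by $Z^{n'}=g_i$. This equation defines a $\Z/n'$-Galois $P_i$-algebra.

The tilt of the second algebra is given by some $a\in W_k(\cO(U_i^\flat))$. The Witt vectors with topologically nilpotent components form an open subgroup. On it $F-1$ is surjective, with inverse $-\sum_{j\geq0}F^j$. By density, we can therefore move $a$ into the image of $W_k(P_i)$ without changing its class. This proves the claim.

\smallskip
\emph{Step 2: roots on the sets $U_i$.}
The tensor product of the generic fibres of the $E_i$ is a $(\Z/n)^r$-Galois algebra. It descends to the total quotient ring of $A$. Let $R'$ be the integral closure of $A$ in the descended algebra. Proposition \ref{prop:charp} gives a map
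\[\sigma\colon R'_\perf\longrightarrow B,\]
where $B$ is the perfection of a standard $A$-algebra.

The ring $R'_\perf$ is the integral closure of $P$ in its generic fibre, so $E_i\subseteq R'_\perf\otimes_PP_i$. Hence $\sigma$ gives maps $E_i\to B\otimes_PP_i$. Let $U_{i,B}\subseteq X_B$ be the preimage of $U_i$. By Step 1, (P1) and (P2), these maps untilt to elements
\[z_i\in\cO(U_{i,B})\quad\text{with}\quad z_i^n=f_i.\]

\smallskip
\emph{Step 3: integrality in codimension one over $p$.}
Fix $\q$, and put $B_\q=B\otimes_AA_\q$ and $C_\q=(B_\q)^\sharp$. Since $p^m\in f_iS_\p$, the map $X_{B_\q}\to X_B$ factors through every $U_{i,B}$. So the $z_i$ have images in $C_\q[1/p]$, and these define a map
\[\theta\colon E=D\otimes_S\mathcal K_\q\longrightarrow C_\q[1/p].\]
The ring $E$ is a finite product of perfectoid fields. By construction, its tilt is $E^\flat=R'\otimes_A\mathcal K_\q^\flat$, and the tilt of $\theta$ is induced by $\sigma$.

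Now $R'_\q$ is normal and module-finite over the discrete valuation ring $A_\q$. Thus the ring of integers of $E^\flat$ is the $t$-adic completion of $(R'_\q)_\perf$, which $\sigma$ maps into $\widehat{B_\q}$. Applying $W(-)/(\xi)$ and (P5), we see that $\theta$ maps the ring of integers of $E$ into $C_\q$. That ring contains the image of every element of $D[1/p]$ that is integral over $S$. Therefore
\begin{equation}\label{eq:vertical}
z_i\in C_\q,\qquad\rho_l(z_1,\dots,z_r)\in p^cC_\q.
\end{equation}

\smallskip
\emph{Step 4: globalizing.}
Let $U'_{i,B}=\{|f_i|\leq|p|^m\}\subseteq X_B$. On $U_{i,B}\cap U'_{i,B}$ we have $|z_i|=|p|^M$, so $z_i/p^M$ is a section of $\cO^+$ there. By (P3) and the Mayer-Vietoris sequence,
\[z_i/p^{M-1}=\alpha_i-\beta_i\quad\text{with }\alpha_i\in\cO^+(U_{i,B}),\ \beta_i\in\cO^+(U'_{i,B}).\]
The functions $z_i-p^{M-1}\alpha_i$ and $-p^{M-1}\beta_i$ therefore glue to an element $h_i\in\cO(X_B)=B^\sharp[1/p]$.

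The image of $\alpha_i$ in $C_\q[1/p]$ is power-bounded. By (P5), $h_i-z_i\in p^{M-2}C_\q\subseteq p^NC_\q$. Together with \eqref{eq:vertical}, this shows that the elements
\begin{equation}\label{eq:three}
h_i,\qquad (h_i^n-f_i)/p^N,\qquad\rho_l(h_1,\dots,h_r)/p^c
\end{equation}
of $B^\sharp[1/p]$ map into $C_\q$ for every $\q$.

The map $B^\sharp/p\to\prod_\q C_\q/p$ is the map $B/t\to\prod_\q B_\q/t$. It is injective, because $B$ is flat over $A$ and $A/t$ has no embedded primes. By induction on the power of $p$ in the denominator, an element of $B^\sharp[1/p]$ that maps into every $C_\q$ lies in $B^\sharp$. So the elements \eqref{eq:three} lie in $B^\sharp$.

We have found $h_i\in B^\sharp/p^N$ with $h_i^n=f_i$ and with each $\rho_l(h)$ divisible by $p^c$. By Lemma \ref{lem:colim}, such elements already exist in some $T_e/p^N$. Lift them to $T=T_e$.
\end{proof}

\section{Abelian extensions of arbitrary exponent}

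It remains to pass from approximate roots to exact ones. Adjoining a root of $Z^n-f$ directly would glue together, modulo $p$, the sheets that we need to keep apart. The next lemma separates them while preserving freeness. Let $n\geq2$, let $\zeta$ be a primitive $n$-th root of unity, and put $O=\Z_{(p)}[\zeta]$ and $\mu_n=\langle\zeta\rangle$.

\begin{lem}\label{lem:exact}
There is an integer $c_0\geq0$, depending only on $n$ and $p$, with the following property. Let $T$ be a nonzero $p$-torsion free $O$-algebra, let $c\geq1$, $h\in T$ and $b\in p^{c+c_0}T$. Then there are a $T$-algebra $T'$, free of rank $n$, an element $z\in T'$, and $T$-algebra maps $\varepsilon_\omega\colon T'\to T/p^c$ for $\omega\in\mu_n$, such that:
\begin{enumerate}
\item $z^n=h^n+b$ and $\varepsilon_\omega(z)=\omega h$;
\item the determinant of $(\varepsilon_\omega)_\omega\colon T'/p^c\to(T/p^c)^{\mu_n}$ is a unit times a power of $h$.
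\end{enumerate}
\end{lem}

\begin{proof}
For $0\leq j<n$, let $\Lambda_j$ be the $O$-module of polynomials $e\in\mathbb{Q}(\zeta)[Z]$ of degree at most $j$ with $e(\mu_n)\subseteq O$. By interpolation, $\Lambda_{n-1}\cong O^{\mu_n}$. Each $\Lambda_j/\Lambda_{j-1}$ is torsion free of rank one, and $O$ is a principal ideal domain. So there are $e_0=1,e_1,\dots,e_{n-1}$, with $\deg e_j=j$, such that $e_0,\dots,e_j$ is a basis of $\Lambda_j$. The matrix $(e_j(\omega))$ is invertible over $O$.

Division by $Z^n-1$ gives
\[e_ie_j=\sum_{l\leq\min(i+j,\,n-1)}c_{ijl}\,e_l+(Z^n-1)\sum_{l\leq i+j-n}d_{ijl}\,e_l.\]
Here $d_{ijl}\in\mathbb{Q}(\zeta)$, while $c_{ijl}\in O$ because the remainder takes values in $O$ on $\mu_n$. Choose $c_0$ such that all $p^{c_0}d_{ijl}$ lie in $O$.

In $T[1/p][z]/(z^n-h^n-b)$, let $H_j$ be the value at $(z,h)$ of the degree $j$ homogenization of $e_j$. The $H_j$ form a $T[1/p]$-basis, and
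\[H_iH_j=\sum_lc_{ijl}\,h^{i+j-l}H_l+\sum_l(b\,d_{ijl})\,h^{i+j-n-l}H_l.\]
Since $b\,d_{ijl}\in p^cT$, the module $T'=\bigoplus_jTH_j$ is a subring. For the same reason, the $T$-linear map $\varepsilon_\omega\colon T'\to T/p^c$ with $\varepsilon_\omega(H_j)=e_j(\omega)h^j$ is a ring map.

Since $Z\in\Lambda_1$, we have $z\in T'$ and $\varepsilon_\omega(z)=\omega h$. The determinant in (2) is $\det(e_j(\omega))\cdot h^{n(n-1)/2}$.
\end{proof}

\begin{prop}\label{prop:kummer}
Let $S_0$ and $n=p^kn'\geq2$ be as at the start of Section \ref{sec:approx}. Let $S'$ be one of the domain factors of $S_0[X]/(\Phi_{n'})$. Let $K'$ be a finite abelian extension of its quotient field, of exponent dividing $n$. Then the integral closure $R'$ of $S'$ in $K'$ maps to a finite free $S'$-algebra.
\end{prop}

\begin{proof}
Lemma \ref{lem:kummer} gives $f_1,\dots,f_r\in S'$, each a unit or a prime, and a map
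\[R'\to D[1/p],\qquad D=S'[Z_1,\dots,Z_r]/(Z_i^n-f_i)_i.\]
Write the images of a finite set of module generators of $R'$ as $\rho_l/p^c$, with $\rho_l\in S'[Z]$ and $c\geq1$. These elements are integral over $S'$. So are their conjugates $\rho_l(\omega_1Z_1,\dots,\omega_rZ_r)/p^c$, for $\omega\in\mu_n^r$.

Apply Proposition \ref{prop:approx} to all these conjugates, with $N=c+c_0+1$. On the other factors of $S_0[X]/(\Phi_{n'})$, take $f_i=1$ and $\rho_l=0$. We obtain a finite free $S'$-algebra $T$ and $h_i\in T$ with
\begin{equation}\label{eq:approx}
f_i-h_i^n\in p^NT,\qquad\rho_l(\omega_1h_1,\dots,\omega_rh_r)\in p^cT\quad\text{for all }\omega\in\mu_n^r.
\end{equation}

For each $i$ we now construct a finite free $T$-algebra $T_i$, an element $z_i\in T_i$ with $z_i^n=f_i$, and maps $\varepsilon_\omega\colon T_i\to T/p^c$ with $\varepsilon_\omega(z_i)=\omega h_i$, such that the determinant of $(\varepsilon_\omega)_\omega$ is a nonzerodivisor on $T/p^c$. There are two cases.

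Suppose that $f_i$ is not a prime divisor of $p$. Then $f_i$ is a nonzerodivisor on $S'/p^c$, hence on $T/p^c$. So is $h_i$, by \eqref{eq:approx}. Apply Lemma \ref{lem:exact} with $h=h_i$ and $b=f_i-h_i^n$.

Suppose that $f_i$ is a prime divisor of $p$. Then $h_i^n\in f_i(1+p^{N-1}T)$. As $p$ lies in the Jacobson radical of $T$, we get $f_i=h_i^n(1+b)$ with $b\in p^{c+c_0}T$. Apply Lemma \ref{lem:exact} with $h=1$ and this $b$, and put $z_i=h_iz$. The determinant is then a unit.

Let $T''=T_1\otimes_T\dots\otimes_TT_r$, a finite free $S'$-algebra. For each $\omega\in\mu_n^r$ we have a ring map $T''\to T/p^c$ sending $z_i$ to $\omega_ih_i$. Together they give a map
\[T''/p^c\longrightarrow(T/p^c)^{\mu_n^r}.\]
Its matrix is the Kronecker product of the matrices above. Its determinant is therefore a nonzerodivisor, and the map is injective. By \eqref{eq:approx} it kills each $\rho_l(z_1,\dots,z_r)$, so $\rho_l(z_1,\dots,z_r)\in p^cT''$. Hence the map $D[1/p]\to T''[1/p]$ given by $Z_i\mapsto z_i$ carries the image of $R'$ into $T''$.
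\end{proof}

\begin{thm}\label{thm:mixed}
Theorem \ref{thm:main} holds in cases \textup{(b)} and \textup{(c)}.
\end{thm}

\begin{proof}
We may assume $K\neq L$. Let $n=p^kn'$ be the exponent of $\mathrm{Gal}(K/L)$. If $S$ is unramified, then $S[X]/(\Phi_{p^k})$ is a regular local ring (see \cite[Proposition 3.1]{KS2}). So (b) is a special case of (c).

Let $S_0$ be the regular local extension given by (c). If $S_0$ is unramified, replace it by the regular local ring $S_0[X]/(X^2-p)$. Then $S_0$ is as in Section \ref{sec:approx}. Let $S'$ be a domain factor of $S_0[X]/(\Phi_{n'})$. It is Cohen-Macaulay and module-finite over $S$, hence finite free over $S$.

A compositum $K'$ of $K$ with the quotient field of $S'$ is abelian over that field, of exponent dividing $n$. The ring $R$ is contained in the integral closure of $S'$ in $K'$. By Proposition \ref{prop:kummer}, $R$ maps to a finite free $S'$-algebra, which is also finite free over $S$. Conclude by Remark \ref{rem:inj}.
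\end{proof}

\begin{cor}\label{cor:radical}
Let $S$ be an unramified regular local ring of mixed characteristic with quotient field $L$. For any $a_1,\dots,a_r\in L$ and $n_1,\dots,n_r\geq1$, the integral closure of $S$ in $L(\sqrt[n_1]{a_1},\dots,\sqrt[n_r]{a_r})$ admits a small Cohen-Macaulay algebra.
\end{cor}

\begin{proof}
Let $n\geq2$ be a common multiple of the $n_i$, and construct $S'$ as in the proof of Theorem \ref{thm:mixed}. It contains the $n$-th roots of unity. So over its quotient field the given radicals generate an abelian extension of exponent dividing $n$. Apply Proposition \ref{prop:kummer} and Remark \ref{rem:inj}.
\end{proof}

\section{Comments on the ramified case}

The conclusion of Theorem \ref{thm:main} cannot be strengthened to say that $R$ is Cohen-Macaulay, by \cite[Example 2.4]{Ko} and \cite{MSS}. The word ``abelian'' cannot be replaced by ``Galois'': take the Galois closure of a generically separable extension that has no small Cohen-Macaulay algebra. Nor can ``regular'' be replaced by ``factorial''. Roberts \cite[Example 1]{Ro} gives a quadratic extension of a factorial domain over which no nonzero module is free over the base.

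The statement one would most like is Theorem \ref{thm:main} for every regular local ring. We have not proved this when $S$ is ramified and condition (c) fails, and we know no counterexample there. Condition (c) does hold for every $S$ of mixed characteristic $2$ when the Sylow $2$-subgroup is elementary abelian, since $-1\in S$.

Our proof uses (c) to carry out Kummer theory over a factorial ring. When $S$ is ramified, adjoining a $p$-th root of unity can destroy regularity \cite[Remark 3.2]{KS2}, and the components of the branch divisor need no longer be principal. The roots to be adjoined are then sections of line bundles, and Lemma \ref{lem:exact} does not apply to them.

\end{document}
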